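\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\nec}{\mathsf{nec}}
\newcommand{\mim}{\mathsf{mim}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\Qrw}{\mathsf{rw}_{\bQ}}
\newcommand{\mw}{\mathsf{mw}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\arraystretch}{1.5}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
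\numberwithin{equation}{section}

\begin{document}

\title[A short proof for acyclicity and connectivity constraints]
{Acyclicity and connectivity constraints with the
\texorpdfstring{$d$}{d}-neighbor equivalence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergougnoux and Kant\'e proved that the connected and acyclic variants of
\textsc{$(\sigma,\rho)$-Dominating Set} can be solved in time
$2^{O(k)}\cdot n^{O(1)}$, $2^{O(k\log k)}\cdot n^{O(1)}$,
$2^{O(k^2)}\cdot n^{O(1)}$, and $n^{O(k)}$ on a decomposition whose
clique-width, $\mathbb{Q}$-rank-width, rank-width, or mim-width,
respectively, is $k$. We give a short proof of this theorem. Its main point is
that acyclicity needs no machinery of its own. Once every component is known to
contain a marked vertex, acyclicity is certified by a locally checkable
coloring, the depth modulo $3$. A single algorithm therefore handles connected
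sets, trees, and forests, for all four width measures. Its running time is
polynomial in $n$ and the $d$-neighbor-width for a constant $d$, a bound that
Bergougnoux and Kant\'e left open for trees and forests.
\end{abstract}

\maketitle

\section{Introduction}

Dynamic programming over tree-decompositions is efficient only on sparse
graphs. On dense graphs one turns to clique-width \cite{CO00}, rank-width
\cite{OS06}, $\bQ$-rank-width \cite{OSV14}, or mim-width \cite{Vat12}. Each of
these parameters measures the cuts of a \emph{layout}, that is, of a recursive
bipartition of the vertex set.

Bui-Xuan, Telle, and Vatshelle \cite{BTV13} found a way to treat the four
parameters together. They identify two subsets of one side of a cut when no
vertex of the other side can tell them apart by counting its neighbors up
to~$d$. The largest number of classes of this \emph{$d$-neighbor equivalence}
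over the cuts of a layout is the \emph{$d$-neighbor-width} of the layout, which
we denote by $s_d$. For constant $d$, a running time polynomial in $n$ and
$s_d$ implies all the bounds of Table~\ref{tab:result}.

\begin{table}[ht]
\footnotesize\centering
\caption{Running times on a given decomposition of width $k\geq 1$.}
\label{tab:result}
\begin{tabular}{c|c|c|c}
\hline
Clique-width & $\bQ$-rank-width & Rank-width & Mim-width\\
\hline
$2^{O(k)}\cdot n^{O(1)}$ & $2^{O(k\log k)}\cdot n^{O(1)}$ &
$2^{O(k^2)}\cdot n^{O(1)}$ & $n^{O(k)}$\\
\hline
\end{tabular}
\end{table}

Such a running time is obtained in \cite{BTV13} for the locally checkable
problems of Telle and Proskurowski \cite{TP97}. Let $\sigma,\rho\subseteq\bN$
be finite or co-finite. A set $X\subseteq V(G)$ is
\emph{$(\sigma,\rho)$-dominating} if $|N(v)\cap X|$ lies in $\sigma$ for all
$v\in X$ and in $\rho$ for all $v\notin X$.

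The main result of Bergougnoux and Kant\'e \cite{BK21} is that the bounds of
Table~\ref{tab:result} survive the addition of a global constraint. It covers
the following problems, each of which asks for a vertex set $X$ of minimum or
maximum weight.
\begin{itemize}
\item \textsc{Connected $(\sigma,\rho)$-Dominating Set}: $X$ is
$(\sigma,\rho)$-dominating and $G[X]$ is connected. In \textsc{Connected
Co-$(\sigma,\rho)$-Dominating Set}, the first condition is put on
$V(G)\setminus X$ instead.
\item \textsc{Node-Weighted Steiner Tree}: $X$ contains a given set of
terminals and $G[X]$ is connected.
\item \textsc{AC-$(\sigma,\rho)$-Dominating Set} and \textsc{Acyclic
$(\sigma,\rho)$-Dominating Set}: $X$ is $(\sigma,\rho)$-dominating and $G[X]$
is, respectively, a tree or a forest.
\end{itemize}
Among them are \textsc{Connected Dominating Set}, \textsc{Connected Vertex
Cover}, \textsc{Maximum Induced Tree}, \textsc{Longest Induced Path}, and, by
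complementation, \textsc{Feedback Vertex Set}.

\subsection*{Our contributions}
We give a short proof of this result, in the following form. Throughout,
$\omega>2$ is a constant such that two $m\times m$ matrices can be multiplied
in time $O(m^\omega)$.

\begin{theorem}\label{thm:main}
Fix $\sigma,\rho\subseteq\bN$ and $d\geq 1$ such that each of $\sigma$ and
$\rho$ contains either all or none of the integers $d,d+1,\dots$. Given an
$n$-vertex graph with rational vertex weights and a rooted layout, one can
solve deterministically
\begin{enumerate}
\item \textsc{Connected (Co-)$(\sigma,\rho)$-Dominating Set} in time
$O(s_d^3\cdot s_1^{2(\omega+1)}\cdot n^3)$, and \textsc{Node-Weighted Steiner
Tree} in time $O(s_1^{2(\omega+1)}\cdot n^3)$;
\item \textsc{AC-$(\sigma,\rho)$-Dominating Set} and \textsc{Acyclic
$(\sigma,\rho)$-Dominating Set} in time
$O(s_d^3\cdot s_2^9\cdot s_1^{2(\omega+1)}\cdot n^3)$.
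\end{enumerate}
In particular, all these problems are solvable within the running times of
Table~\ref{tab:result}.
\end{theorem}

Part (1) gives Theorem~5.5 and Corollaries~5.6 and~5.7 of \cite{BK21}, with
slightly smaller running times. Part (2) is polynomial in $n$ and
$s_{\max(2,d)}$. No such bound is obtained in \cite{BK21}, and we do not know
of one in later work.

In place of $s_2^9$, the explicit bounds of \cite{BK21} contain a power of a
quantity $\cN_\f$ that is defined separately for each width measure $\f$. Their
bound for forests \cite[Theorem~6.11]{BK21} has the factor $\cN_\f^{O(1)}$ and
follows from part (2). Their bound for trees \cite[Theorem~6.10]{BK21} has the
factor $\cN_\f^2$, which can be smaller than $s_2^9$. This affects only the
constants hidden in Table~\ref{tab:result}, but for completeness we recover
that factor in the appendix. The proof of Theorem~\ref{thm:main} does not use
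the appendix.

\subsection*{Our approach}
We work with one global constraint only. A solution $X$ comes with a subset $Z$
of \emph{anchors}, and every component of $G[X]$ must contain an anchor.
Connectivity is the case $|Z|=1$.

The constraint holds exactly when there is an odd number of ways to split $X$
into two mutually nonadjacent parts, the first of which contains $Z$. For a
partial solution, we count these splits according to the neighborhoods of the
two parts across the current cut of the layout. This gives a binary vector of
length at most $s_1^2$. Every completion acts on these vectors as a linear
form, so it is enough to keep a basis of minimum weight.

For acyclicity, we color each vertex of a forest by its depth modulo $3$,
taking the anchors as roots. Each vertex can then recognize its parent, and the
following conditions are local: the coloring is proper, anchors have no parent,
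and all other vertices have exactly one. Conversely, under these conditions a
component with an anchor has fewer edges than vertices, so it is a tree. Hence
the algorithm for connectivity finds trees and forests without any change.

\subsection*{Relation to previous works}
The parity argument is that of \emph{Cut \& Count} \cite{CNPPRW11}, and anchors
play the role of the markers used there. Keeping a basis of minimum weight is
the \emph{rank-based approach} of \cite{BCKN15}. Tables indexed by an inner and
an outer equivalence class come from \cite{BTV13}. The idea of combining these
tools, with coordinates indexed by pairs of $1$-neighbor classes, is due to
\cite{BK21}; see also \cite[Theorem~4.66]{Ber19} for a Cut \& Count version.
Recording depths modulo $3$ in order to recognize parents is folklore. It is
used, for instance, in graph exploration \cite{CFIKP08}. What we add is its use
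for removing the acyclicity constraint from these algorithms.

Our proof departs from that of \cite{BK21} in two places. The first is
connectivity. The matrix of \cite{BK21} records whether a suitable split
\emph{exists}, so the split has to be proved unique. This requires fixing the
classes on both sides of the cut and setting aside several degenerate cases. We
\emph{count} the splits, and none of these steps is needed.

The second and larger difference is acyclicity. In \cite{BK21} it is handled by
a second notion of representativity, a bound on the number of vertices with two
neighbors across a cut, a decomposition into ``consistent'' families through
the $n$-neighbor equivalence, and a separate count for each width measure.
Forests further require an auxiliary graph with its own layout and a modified
algorithm. In the proof of Theorem~\ref{thm:main}, all of this is replaced by
Lemma~\ref{lem:layering}.

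Bergougnoux, Dreier, and Jaffke \cite{BDJ23} extend \cite{BK21} to a logical
meta-theorem. Their treatment of acyclicity still relies on the $n$-neighbor
equivalence and on one estimate per width measure. Bojikian and Kratsch
\cite{BoK25} use a different representation of acyclicity, designed for
clique-width, to solve \textsc{Feedback Vertex Set} in randomized time
$6^k\cdot n^{O(1)}$. We do not aim at such sharp constants.

\subsection*{Organization of this paper}
Sections~\ref{sec:prelim} and~\ref{sec:dneighbor} contain the definitions and
the known bounds on $s_d$. Section~\ref{sec:represents} shows how to shrink a
set of partial solutions. The algorithm is given in section~\ref{sec:dom} and
is applied to trees and forests in section~\ref{sec:acyclic}. We end with an
open question in section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Graphs}
We fix a graph $G$ with vertex set $V$, where $|V|=n\geq1$, and weights
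$\w:V\to\bQ$. For $A\subseteq V$, we write $\comp{A}:=V\setminus A$ and
$\w(A):=\sum_{v\in A}\w(v)$. The set of neighbors of $v$ is $N(v)$, and $M_A$
is the $0/1$ adjacency matrix with rows indexed by $A$ and columns indexed by
$\comp{A}$. Weights are added and compared in constant time. Since they may be
negated, we consider only minimization.

\subsection*{Rooted layout}
A \emph{rooted layout} $\cL$ of $G$ is a rooted tree whose leaves are the
vertices of $G$ and whose internal nodes have two children each. It has $2n-1$
nodes. For a node $x$, the set of leaves of the subtree rooted at $x$ is
denoted by $V_x$. We fix a rooted layout $\cL$.

\subsection*{Width measures}
Let $\mw(A)$ be the number of distinct rows of $M_A$, and let $\rw(A)$ and
$\Qrw(A)$ be the ranks of $M_A$ over $GF(2)$ and $\bQ$. Let $\mim(A)$ be the
largest size of an induced matching in the bipartite graph formed by the edges
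between $A$ and $\comp{A}$. Such a matching gives an identity submatrix of
$M_A$, so
\begin{equation}\label{eq:mim}
\mim(A)\leq\min\{\mw(A),\rw(A),\Qrw(A)\}.
\end{equation}
For $\f\in\{\mw,\rw,\Qrw,\mim\}$, we put $\f(\cL):=\max_x\f(V_x)$. These are
the \emph{module-width}, \emph{rank-width}, \emph{$\bQ$-rank-width}, and
\emph{mim-width} of $\cL$. A clique-width expression with $k$ labels can be
converted in polynomial time into a rooted layout of module-width at most $k$
\cite[Theorem~6.6]{Rao06}. As in \cite{BK21}, we therefore use module-width in
place of clique-width.

\section{The \texorpdfstring{$d$}{d}-neighbor equivalence}\label{sec:dneighbor}

Let $d\geq1$. Two sets $X,W\subseteq A$ are \emph{$d$-neighbor equivalent over
$A$} \cite{BTV13} if
\[ \min(d,|N(v)\cap X|)=\min(d,|N(v)\cap W|)\quad\text{for all }v\in\comp{A}. \]
We write $\nec_d(A)$ for the number of classes, and $s_d$ for the maximum of
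$\nec_d(V_x)$ and $\nec_d(\comp{V_x})$ over all nodes $x$ of $\cL$.

The bounds of this section are known \cite{BV13,OSV14,Vat12}. In
Theorem~\ref{thm:main} they serve only to pass from $s_d$ to
Table~\ref{tab:result}. We include their proofs.

\begin{fact}\label{fact:sums}
The number of integer vectors that are sums of at most $t$ rows of $M_A$ is at
most each of $(t+1)^{\Qrw(A)}$, $2^{t\cdot\rw(A)}$, and $n^t$.
\end{fact}
\begin{proof}
Such a sum has entries in $\{0,\dots,t\}$ and is determined by its entries on a
column basis over $\bQ$. This gives the first bound. The other two hold because
the rows and the zero vector together form at most $2^{\rw(A)}$ distinct
vectors, and also at most $n$.
\end{proof}

\begin{lemma}\label{lem:compare}
Both $\nec_d(A)$ and $\nec_d(\comp{A})$ are at most each of
\[ (d+1)^{\mw(A)},\qquad (d\cdot\Qrw(A)+1)^{\Qrw(A)},\qquad
2^{d\cdot\rw(A)^2},\qquad n^{d\cdot\mim(A)}. \]
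\end{lemma}
\begin{proof}
Group the vertices of $A$ by their row in $M_A$. The class of a subset of $A$
is determined by the number of its elements in each group, counted up to $d$.
The class of a subset of $\comp{A}$ is determined by the number of neighbors
that one vertex of each group has in it, counted up to $d$. This proves the
first bound.

The other bounds are symmetric in $A$ and $\comp{A}$. Given $X\subseteq A$,
choose $W_1,\dots,W_d$ in turn, where $W_i$ is a minimal subset of
$X\setminus(W_1\cup\dots\cup W_{i-1})$ having the same neighbors in $\comp{A}$
as that set. By minimality, each vertex of $W_i$ has a neighbor in $\comp{A}$
that is adjacent to no other vertex of $W_i$, so $|W_i|\leq\mim(A)$. Let
$W:=W_1\cup\dots\cup W_d$. A vertex of $\comp{A}$ with a neighbor in
$X\setminus W$ has a neighbor in every $W_i$, so $W$ is equivalent to $X$. Now
apply Fact~\ref{fact:sums} with $t=d\cdot\mim(A)$, and use \eqref{eq:mim}.
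\end{proof}

\section{Representative sets}\label{sec:represents}

Fix a constant $q\geq0$. A \emph{partial solution on $A\subseteq V$} is a tuple
$S=(X,Z,U_1,\dots,U_q)$ of subsets of $A$ with $Z\subseteq X$. We call $X$ its
\emph{vertex set} and the elements of $Z$ its \emph{anchors}, and we put
$\w(S):=\w(X)$. We say that $S$ is \emph{anchored} if every component of $G[X]$
contains an anchor. The sets $U_i$ will carry the local constraints and play no
role in this section.

The union of partial solutions on disjoint sets is taken coordinate by
coordinate. For two families of them, we write
$\cA_1\otimes\cA_2:=\{S_1\cup S_2 : S_1\in\cA_1,\ S_2\in\cA_2\}$.

\begin{definition}\label{def:represent}
Let $\cA$ be a set of partial solutions on $A$. A subset $\cB\subseteq\cA$
\emph{represents} $\cA$ if, for every $S\in\cA$ and every partial solution $S'$
on $\comp{A}$ such that $S\cup S'$ is anchored, there is $S^\star\in\cB$ such
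that $S^\star\cup S'$ is anchored and $\w(S^\star)\leq\w(S)$.
\end{definition}

We refer to $S'$ as a \emph{completion}.

\begin{fact}\label{fact:preserve}
Representation is transitive. If $\cB_i$ represents a set $\cA_i$ of partial
solutions on $A_i$ for $i=1,2$, then $\cB_1\cup\cB_2$ represents
$\cA_1\cup\cA_2$ when $A_1=A_2$, and $\cB_1\otimes\cB_2$ represents
$\cA_1\otimes\cA_2$ when $A_1\cap A_2=\emptyset$.
\end{fact}
\begin{proof}
Only the last statement is not immediate. If $S_1\cup S_2\cup S'$ is anchored,
first replace $S_1$ by some $S_1^\star\in\cB_1$, using the completion
$S_2\cup S'$. Then replace $S_2$, using the completion $S_1^\star\cup S'$.
\end{proof}

A \emph{split} of $S$ is an ordered partition $(X_1,X_2)$ of its vertex set
into possibly empty parts such that $Z\subseteq X_1$ and no edge joins $X_1$
to $X_2$. A component of $G[X]$ with an anchor must lie in $X_1$, and any other
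component may be put in either part. If $c$ components have no anchor, there
are thus $2^c$ splits, and we get the following.

\begin{fact}\label{fact:parity}
A partial solution is anchored if and only if its number of splits is odd.
\end{fact}

We use the following lemma to compute bases. For $\omega=3$, which suffices for
Table~\ref{tab:result}, it is the greedy algorithm with Gaussian elimination.

\begin{lemma}[see \cite{BCKN15}]\label{lem:basis}
Given $p$ weighted vectors of $GF(2)^\ell$, sorted by weight, with
$p\geq\ell$, one can select among them a minimum-weight basis of their span in
time $O(p\cdot\ell^{\omega-1})$.
\end{lemma}

\begin{theorem}\label{thm:reduce}
There is an algorithm $\reduce$ that, given a set $\cA$ of partial solutions on
$A$, finds a subset of size at most $\nec_1(A)^2$ that represents $\cA$, in
time $O(|\cA|\cdot\nec_1(A)^{2(\omega-1)}\cdot n^2)$.
\end{theorem}
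\begin{proof}
For $W\subseteq A$, let $\partial W$ be the set of vertices of $\comp{A}$ with
a neighbor in $W$. The family $\cP:=\{\partial W : W\subseteq A\}$ has size
$m:=\nec_1(A)$. For $S\in\cA$, define $\varphi(S)\in GF(2)^{\cP\times\cP}$ by
\[ \varphi(S)[P_1,P_2]:=\bigl|\{\text{splits $(X_1,X_2)$ of $S$} :
\partial X_1=P_1,\ \partial X_2=P_2\}\bigr| \bmod 2. \]
If $|\cA|\leq m^2$, we return $\cA$. Otherwise, we return a set
$\cB\subseteq\cA$ of minimum weight whose vectors form a basis of the span of
$\varphi(\cA)$. Then $|\cB|\leq m^2$. Moreover, each $\varphi(S)$ with
$S\in\cA$ is a sum of vectors $\varphi(S^\star)$ with $S^\star\in\cB$ and
$\w(S^\star)\leq\w(S)$. Indeed, if a heavier $S^\star$ occurred in the
expansion of $\varphi(S)$, exchanging it for $S$ would give a lighter basis.

Fix a completion $S'$. A split of $S\cup S'$ is the same thing as a split
$(X_1,X_2)$ of $S$ together with a split $(Y_1,Y_2)$ of $S'$ such that
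$\partial X_1\cap Y_2=\partial X_2\cap Y_1=\emptyset$. Modulo $2$, the number
of splits of $S\cup S'$ is therefore
\[ \sum_{P_1,P_2\in\cP}\varphi(S)[P_1,P_2]\cdot
\bigl|\{\text{splits $(Y_1,Y_2)$ of $S'$} :
P_1\cap Y_2=P_2\cap Y_1=\emptyset\}\bigr|. \]
This is $\lambda(\varphi(S))$ for a linear form $\lambda$ that depends only on
$S'$. By Fact~\ref{fact:parity}, $S\cup S'$ is anchored if and only if
$\lambda(\varphi(S))=1$. In that case, $\lambda(\varphi(S^\star))=1$ for some
$S^\star$ in the expansion of $\varphi(S)$. Hence $\cB$ represents $\cA$.

\subsection*{Running time}
We list $\cP$ by starting from $\{\emptyset\}$ and, for each $v\in A$, adding
the unions of the current sets with $\partial\{v\}$. If the sets are stored in
a trie, a search takes time $O(n)$ and the listing takes time $O(mn^2)$. To
compute $\varphi(S)$, we start from the unit vector $e_{\emptyset,\emptyset}$
and apply, for each component $C$ of $G[X]$, the linear map
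\[ e_{P_1,P_2}\longmapsto
\begin{cases}
e_{P_1\cup\partial C,\,P_2} & \text{if $C$ contains an anchor,}\\
e_{P_1\cup\partial C,\,P_2}+e_{P_1,\,P_2\cup\partial C} & \text{otherwise.}
\end{cases} \]
This takes time $O(m^2n^2)$ for each $S$. Sorting by weight takes time
$O(|\cA|\cdot n)$, as $|\cA|\leq 2^{(q+2)n}$. Lemma~\ref{lem:basis} then finds
$\cB$ in time $O(|\cA|\cdot m^{2(\omega-1)})$.
\end{proof}

\section{Connected (Co-)\texorpdfstring{$(\sigma,\rho)$}{(sigma,rho)}-dominating sets}
\label{sec:dom}

Fix constant \emph{thresholds} $d_1,\dots,d_q\geq1$. The \emph{view} of a
partial solution $S=(X,Z,U_1,\dots,U_q)$ from a vertex $v\in V$ is the tuple
\[ \bigl(\min(2,|Z|),\ \min(d_1,|N(v)\cap U_1|),\ \dots,\
\min(d_q,|N(v)\cap U_q|)\bigr). \]

\begin{definition}\label{def:rule}
A \emph{local rule} gives each vertex $v$ a constant-time test by which it
\emph{accepts} or rejects a partial solution $S$ on $V$. The test may use only
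the view of $S$ from $v$ and the knowledge of which sets of $S$ contain $v$. A
\emph{solution} is an anchored partial solution on $V$ that all vertices
accept.
\end{definition}

The \emph{type} of a partial solution on $A$ is the list of its views from the
vertices of $\comp{A}$. There are at most $3\prod_{i}\nec_{d_i}(A)$ types on
$A$. The view of a union of partial solutions on disjoint sets is the sum of
their views, truncated at $(2,d_1,\dots,d_q)$. This has two consequences.

\begin{fact}\label{fact:types}
Let $S$ and $S'$ be partial solutions of types $R$ and $R'$ on disjoint sets
$A$ and $B$.
\begin{enumerate}
\item The type of $S\cup S'$ on $A\cup B$ depends only on $R$ and $R'$. We
denote it by $R+R'$.
\item If $B=\comp{A}$, then whether a given vertex of $A$ accepts $S\cup S'$
depends only on $S$ and $R'$.
\end{enumerate}
\end{fact}

We now run the dynamic programming of \cite{BTV13}, calling $\reduce$ on every
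table entry.

\begin{theorem}\label{thm:meta}
For every local rule, one can find a solution of minimum weight, or decide that
there is none, in time $O(K^3\cdot s_1^{2(\omega+1)}\cdot n^3)$, where
$K:=\prod_{i=1}^q s_{d_i}$.
\end{theorem}
\begin{proof}
Let $x$ be a node, $R$ a type on $V_x$, and $R'$ a type on $\comp{V_x}$. Choose
a completion $S'$ of type $R'$. Let $\cA_x[R,R']$ be the set of partial
solutions $S$ of type $R$ on $V_x$ such that all vertices of $V_x$ accept
$S\cup S'$. By Fact~\ref{fact:types}, the choice of $S'$ does not matter.

If $x$ has children $a$ and $b$, then
\begin{equation}\label{eq:rec}
\cA_x[R,R']=\bigcup_{R_a+R_b=R}\cA_a[R_a,R_b+R']\otimes\cA_b[R_b,R_a+R'],
\end{equation}
where $R_a$ and $R_b$ range over the types on $V_a$ and $V_b$. To see this,
write a partial solution on $V_x$ as $S=S_a\cup S_b$, with parts of types $R_a$
on $V_a$ and $R_b$ on $V_b$. Then $S$ has type $R_a+R_b$, and $S_b\cup S'$ has
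type $R_b+R'$ on $\comp{V_a}$. So all vertices of $V_a$ accept $S\cup S'$ if
and only if $S_a\in\cA_a[R_a,R_b+R']$, and likewise for $V_b$.

The algorithm computes tables $\cD_x$ from the leaves to the root. At a leaf,
$\cA_x[R,R']$ has constant size and we set $\cD_x[R,R']:=\reduce(\cA_x[R,R'])$.
At an internal node, we set
\[ \cD_x[R,R']:=\reduce\Bigl(\bigcup_{R_a+R_b=R}
\cD_a[R_a,R_b+R']\otimes\cD_b[R_b,R_a+R']\Bigr). \]

\subsection*{Invariant}
The set $\cD_x[R,R']$ represents $\cA_x[R,R']$ and has size at most $s_1^2$.

\smallskip
This follows by induction from \eqref{eq:rec}, Fact~\ref{fact:preserve}, and
Theorem~\ref{thm:reduce}. At the root $r$ there is a single pair $(R,R')$, and
$\cA_r[R,R']$ consists of the partial solutions on $V$ that all vertices
accept. By the invariant, applied with the empty completion, $\cD_r[R,R']$
contains a solution of minimum weight whenever a solution exists. We output its
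lightest anchored member, if it has one.

\subsection*{Running time}
There are $O(K)$ types on each of $V_x$ and $\comp{V_x}$. We list them in tries
in time $O(Kn^2)$ by adding one vertex at a time, as we did for $\cP$; a vertex
can be placed in the $q+2$ sets in $O(1)$ ways. At an internal node there are
$O(K^3)$ triples $(R_a,R_b,R')$. For each of them, we locate the three table
entries involved in time $O(n)$ and form at most $s_1^4$ unions. The inputs of
$\reduce$ at any node thus have total size $O(K^3s_1^4)$. By
Theorem~\ref{thm:reduce}, each of the $2n-1$ nodes takes time
$O(K^3\cdot s_1^{2(\omega+1)}\cdot n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The set $X=\emptyset$ can be examined separately. Let every vertex check that
$|Z|=1$. The vertex sets of the anchored partial solutions with exactly one
anchor are precisely the nonempty sets that induce a connected graph.

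For \textsc{Node-Weighted Steiner Tree}, take $q=0$ and let each terminal check
that it lies in $X$. For the other two problems, take $q=1$ and $d_1=d$. Each
vertex $v$ checks its own membership so as to enforce $U_1=X$, or
$U_1=\comp{X}$ for the \textsc{Co} variant. It also checks that
$|N(v)\cap U_1|$ lies in $\sigma$ if $v\in U_1$ and in $\rho$ otherwise. By the
choice of $d$, this can be read from its view. Now apply
Theorem~\ref{thm:meta}.
\end{proof}

\section{Acyclic variants of \texorpdfstring{$(\sigma,\rho)$}{(sigma,rho)}-Dominating Set}
\label{sec:acyclic}

It remains to express acyclicity by a local rule.

\begin{definition}\label{def:layering}
Let $Z\subseteq X\subseteq V$. A \emph{layering} of $(X,Z)$ is a partition of
$X$ into three possibly empty independent sets $U_1,U_2,U_3$, with indices read
modulo $3$, such that every $v\in U_i$ has no neighbor in $U_{i-1}$ if
$v\in Z$, and exactly one otherwise.
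\end{definition}

\begin{lemma}\label{lem:layering}
Suppose that every component of $G[X]$ meets $Z$. Then $(X,Z)$ has a layering
if and only if every component of $G[X]$ is a tree with exactly one vertex
in $Z$.
\end{lemma}
\begin{proof}
If the components are such trees, root each at its vertex in $Z$. The sets
$U_i$ of vertices whose depth is congruent to $i$ modulo $3$ form a layering.

Conversely, take a layering. Every edge of $G[X]$ joins $U_i$ to $U_{i-1}$ for
exactly one $i$; direct it toward $U_{i-1}$. The vertices of $Z$ then have
out-degree $0$ and the others have out-degree $1$. Thus a component with vertex
set $C$ has exactly $|C|-|C\cap Z|$ edges. It has at least $|C|-1$ edges
because it is connected, and $|C\cap Z|\geq1$ by assumption. Hence
$|C\cap Z|=1$ and the component is a tree.
\end{proof}

The assumption cannot be dropped, since a triangle has a layering with
$Z=\emptyset$. It is exactly the global constraint that Theorem~\ref{thm:meta}
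enforces.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $q=4$ and $(d_1,d_2,d_3,d_4)=(2,2,2,d)$. Require that $U_1,U_2,U_3$ form a
layering of $(X,Z)$, that $U_4=X$, and that $U_4$ is
$(\sigma,\rho)$-dominating. This is a local rule: to check the layering, a
vertex needs to know only which sets contain it and whether it has zero, one,
or more neighbors in each of $U_1,U_2,U_3$.

By Lemma~\ref{lem:layering}, the vertex set of every solution induces a forest
with $|Z|$ components. By the same lemma, every $(\sigma,\rho)$-dominating set
that induces a forest is the vertex set of a solution, obtained by choosing one
anchor in each component. So Theorem~\ref{thm:meta}, with $K=s_2^3s_d$, solves
\textsc{Acyclic $(\sigma,\rho)$-Dominating Set}. Adding the check $|Z|=1$
solves \textsc{AC-$(\sigma,\rho)$-Dominating Set}.
\end{proof}

The last sentence of Theorem~\ref{thm:main} follows from parts (1) and (2) and
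Lemma~\ref{lem:compare}.

\section{Conclusion}\label{sec:conclusion}

Once anchoring is available, acyclicity is a locally checkable constraint. For
this reason trees and forests, like connected sets, can be found in time
polynomial in $n$ and the $d$-neighbor-width. We have not revisited the results
of \cite{BK21} on \textsc{Max Cut}, \textsc{Maximum Minimal Cut}, and
partitioning problems.

The certificate of Definition~\ref{def:layering} requires counting neighbors up
to $2$, whereas \textsc{Connected Dominating Set} needs only the $1$-neighbor
equivalence. Can \textsc{Feedback Vertex Set} be solved in time polynomial in
$n$ and $s_1$?

\appendix

\section{The explicit bound for trees}\label{appendix}

Let $\f$ be one of $\mw$, $\Qrw$, $\rw$, $\mim$, and let $k:=\f(\cL)$. In
\cite{BK21}, $\cN_\f$ is defined, respectively, as
\[ 2n\cdot2^k,\qquad 2n\cdot(2k+1)^k,\qquad 2n\cdot2^{2k^2},\qquad
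2n\cdot n^{2k}. \]
By Lemma~\ref{lem:compare}, we have $s_2\leq\cN_\f^2$. The factor $s_2^9$ of
Theorem~\ref{thm:main} is thus $\cN_\f^{O(1)}$. To obtain the exponent $2$ for
trees, we combine Theorem~\ref{thm:reduce} with a condensed form of the
edge-counting argument of \cite[Section~6]{BK21}.

\begin{theorem}
If $d\geq2$ is as in Theorem~\ref{thm:main}, then
\textsc{AC-$(\sigma,\rho)$-Dominating Set} can be solved in time
$O(s_d^3\cdot s_1^{2(\omega+1)}\cdot\cN_\f^2\cdot n^3)$.
\end{theorem}
\begin{proof}
The value of $k$ can be found within this time by comparing rows, by Gaussian
elimination, or, for mim-width, by exhaustive search. We use the local rule for
\textsc{Connected $(\sigma,\rho)$-Dominating Set}, and we consider only partial
solutions with $U_1=X$.

For subsets of $\cA_x[R,R']$, modify Definition~\ref{def:represent} by allowing
only completions of type $R'$ and by replacing ``is anchored'' with ``has a
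vertex set that induces a tree.'' The proof of Fact~\ref{fact:preserve} still
applies to \eqref{eq:rec}, because the two completions it uses have types
$R_b+R'$ and $R_a+R'$. It is therefore enough to find, for any
$\cA\subseteq\cA_x[R,R']$, a representative subset in this sense of size at
most $\cN_\f\cdot s_1^2$, within the time bound of Theorem~\ref{thm:reduce}.
The analysis of Theorem~\ref{thm:meta} then gains a factor $\cN_\f^2$.

Let $S\in\cA$ have vertex set $X$, and let $S'$ be a completion of type $R'$
with vertex set $Y$. Let $X^1$ and $X^+$ be the sets of vertices of $X$ with
exactly one and with at least two neighbors in $Y$. Since $d\geq2$, they depend
only on $X$ and $R'$.

Suppose that $G[X\cup Y]$ is a tree. Then (i) $G[X]$ is a forest, and (ii) the
vertices of $X^+$ have distinct rows in $M_{V_x}$, since two equal rows would
give a $4$-cycle. We also have (iii) $|X^+|\leq2k$. Indeed, consider the forest
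formed by the edges between $X^+$ and $Y$. Root each of its components in $Y$
and match each vertex of $X^+$ to one of its children. Vertices of $X^+$ have
odd depth, and those of depth $1$ and of depth $3$ modulo $4$ give two induced
matchings. So (iii) follows from \eqref{eq:mim}.

Discard the members of $\cA$ that violate (i), (ii), or (iii). Group the others
by the integer
\[ \alpha:=|E(G[X])|-|X|+|X^1|\in\{-n,\dots,n-1\} \]
and by the sum $\beta$ of the rows of $M_{V_x}$ indexed by $X^+$. There are at
most $\cN_\f$ groups, by (ii) if $\f=\mw$, and by (iii) and
Fact~\ref{fact:sums} otherwise. With a trie, these steps take time $O(n^2)$ per
member. Apply $\reduce$ to each group and return the union of the outputs.

For fixed $S'$, the number
\[ |E(G[X\cup Y])|-|X\cup Y|=\alpha+\sum_{y\in Y}\beta_y+|E(G[Y])|-|Y| \]
is constant on each group. By the local rule, the union of $S'$ with any member
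of $\cA$ has exactly one anchor, so it is anchored if and only if it induces a
connected graph. If $S\cup S'$ induces a tree, then $\reduce$ therefore keeps
some $S^\star$ in the group of $S$ such that $\w(S^\star)\leq\w(S)$ and
$S^\star\cup S'$ induces a connected graph. This graph has one edge fewer than
it has vertices, so it is a tree.
\end{proof}

\end{document}
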